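\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\newcommand{\Fil}{\mathsf{Fil}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sK}{\mathsf K}
\newcommand{\sS}{\mathsf S}
\newcommand{\cH}{\mathcal H}
\newcommand{\boZ}{\mathbb Z}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm0}{Theorem 0}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmaplus}{Theorem A$^+$}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A direct proof of generalized periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Let $\sK$ be a locally $\kappa$-presentable Grothendieck category and
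$\sS$ be a class of $\kappa$-presentable objects stable under
transfinite extensions of length less than~$\kappa$.
 Consider an acyclic complex whose terms are direct summands of
$\sS$-filtered objects and whose objects of cocycles are $\kappa$-direct
limits of objects from~$\sS$.
 We give a short self-contained proof that the objects of cocycles are
left Ext-orthogonal to $\sS^{\perp_{\ge1}}$.
 This implies the main theorem of Positselski's paper ``Generalized
periodicity theorems'' and removes its deconstructibility hypothesis.
 The proof uses no purity, no exact categories, no cotorsion pairs, and
no earlier periodicity theorem.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

\setcounter{subsection}{-1}

\subsection{{}} \label{introd-list}
 The cocycles of an unbounded acyclic complex need not share the
homological properties of its terms.
 \emph{Periodicity theorems} describe situations in which they do.
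 For an acyclic complex $A^\bu$ of right modules over a ring $R$, three
such results are:
\begin{enumerate}
\item if the terms of $A^\bu$ are projective and the modules of cocycles
are flat, then the latter are projective (Benson and Goodearl~\cite{BG},
Neeman~\cite{Neem});
\item if $R$ is right coherent and the terms of $A^\bu$ are
fp-projective, then so are the modules of cocycles (\v Saroch and
\v S\v tov\'\i\v cek~\cite{SarSt});
\item if $R$ is arbitrary and the terms of $A^\bu$ are fp-projective,
then the modules of cocycles are weakly fp-projective (Bazzoni, Hrbek,
and Positselski~\cite{BHP}).
\end{enumerate}
 The name refers to the complexes obtained by splicing copies of one
short exact sequence $0\rarrow M\rarrow L\rarrow M\rarrow0$.

\subsection{{}} \label{introd-theorem-zero}
 Positselski~\cite{Pos} found a theorem containing (1--3), and our purpose
is to give a simpler proof of it.
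 We begin with its special case for modules, \cite[Theorem~0(a)]{Pos},
which already covers (1) and~(2).

 As usual, $\sS^{\perp_1}$ and ${}^{\perp_1}\sS$ are the right and left
$\Ext^1$-orthogonal classes to a class~$\sS$, while
$\sS^{\perp_{\ge1}}$ consists of the objects $B$ with $\Ext^i(S,B)=0$
for all $S\in\sS$ and $i\ge1$.

\begin{thm0}
 Suppose that a class\/ $\sS$ of finitely presented right $R$-modules
contains $R$ and is stable under extensions and kernels of epimorphisms.
 If an acyclic complex has its terms in\/
${}^{\perp_1}(\sS^{\perp_1})$ and its modules of cocycles in\/
$\varinjlim\sS$, then the modules of cocycles lie in\/
${}^{\perp_1}(\sS^{\perp_1})$.
\end{thm0}

\subsection{{}} \label{introd-theorem-A}
 Let $\sS$ be a class of objects in a Grothendieck category.
 An \emph{$\sS$-filtration of length~$\sigma$} on an object $M$ is
an increasing chain of subobjects $(M_\alpha)_{\alpha\le\sigma}$,
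continuous at the limit ordinals, such that $M_0=0$, \ $M_\sigma=M$, and
every $M_{\alpha+1}/M_\alpha$ is isomorphic to an object of~$\sS$.
 The objects admitting an $\sS$-filtration form the class $\Fil(\sS)$,
and their direct summands form the class $\Fil(\sS)^\oplus$.

 The following setting is fixed for the rest of the paper:
\begin{itemize}
\item $\kappa$ is an infinite regular cardinal, and $\sK$ is a locally
$\kappa$-presentable Grothendieck category;
\item $\sS\subset\sK$ is a class of $\kappa$-presentable objects which
contains every object with an $\sS$-filtration of length less
than~$\kappa$;
\item $\sA=\Fil(\sS)^\oplus$, and $\sC=\varinjlim^{(\kappa)}\sS$ is
the class of direct limits of diagrams in $\sS$ indexed by
$\kappa$-directed posets.
\end{itemize}
 In particular, $\sS$ contains $0$ and is closed under finite direct
sums; hence the same is true of~$\sC$.
 The main result of~\cite{Pos} reads as follows.

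\begin{thma}[{\cite[Theorem~A]{Pos}}]
 Suppose that\/ $\sC$ is deconstructible, that is,
$\sC=\Fil(\mathsf T)$ for some set of objects\/~$\mathsf T$.
 Put\/ $\sB'=\sC\cap\sS^{\perp_{\ge1}}$ and\/
$\sA'=\sC\cap{}^{\perp_1}\sB'$.
 Then\/ $\sA\subset\sA'$, and every acyclic complex with the terms in\/
$\sA$ and the objects of cocycles in\/ $\sC$ has its objects of cocycles
in\/~$\sA'$.
\end{thma}

 Our argument gives more.
 The class $\sC$ need not be deconstructible, or even closed under
extensions, and the objects against which orthogonality is tested need
not belong to~$\sC$.
 (Deconstructibility of $\sC$ can fail; see~\cite[Remark~6.9]{Pos}.)

\begin{thmaplus}
 Let $A^\bu$ be an acyclic complex in\/ $\sK$ with the terms
$A^n\in\sA$ and the objects of cocycles $Z^n\in\sC$.
 Then\/ $\Ext^i_\sK(Z^n,B)=0$ for all $B\in\sS^{\perp_{\ge1}}$, all
$n\in\boZ$, and all $i\ge1$.
\end{thmaplus}

\subsection{{}} \label{introd-method}
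 Both theorems come down to the acyclicity of $\Hom_\sK(A^\bu,X^\bu)$,
where $X^\bu=(B\to J^\bu)$ is an augmented injective resolution of~$B$.
 In~\cite{Pos} the resolution is taken in the exact category~$\sC$, so
that $X^\bu$ is $\kappa$-pure acyclic.
 Its existence comes from the theory of exact categories of Grothendieck
type, and this is where deconstructibility enters.
 The complex $A^\bu$ is then filtered by complexes of objects from $\sS$,
by a result of \v S\v tov\'\i\v cek.
 These are handled by a $\kappa$-version of Neeman's
theorem~\cite[Theorem~8.6]{Neem}, for which $\kappa$-pure exact
structures are developed and compared with categories of flat modules.

 We take an ordinary injective resolution in~$\sK$, and none of these
tools is needed.
 Now $\Hom_\sK(T^\bu,X^\bu)$ may fail to be acyclic for a complex
$T^\bu$ of objects from~$\sS$.
 The key observation is that, for suitable small subcomplexes
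$T^\bu\subset A^\bu$, the hypothesis $Z^n\in\sC$ provides a larger small
subcomplex such that restriction from it to $T^\bu$ is zero on the
cohomology of $\Hom_\sK({-},X^\bu)$.
 An elementary lemma on inverse limits of complexes of abelian groups
then finishes the proof.
 Apart from textbook facts about injective resolutions and presentable
objects, everything needed for Theorems~A and~A$^+$ is proved below.

\subsection{{}} \label{introd-credits}
 Several ingredients are borrowed.
 The passage from $B$ to $(B\to J^\bu)$ is taken from~\cite{BHP,Pos};
see also Emmanouil and Kaperonis~\cite{EK}.
 Lemma~\ref{hill-lemma} is a weak form of the Hill
lemma~\cite[Theorem~7.10]{GT}, \cite[Theorem~2.1]{Sto0}, proved by the
usual method of closed sets of ordinals.
 Its use to produce bounded below subcomplexes
follows~\cite[Proposition~4.3]{Sto0}.
 Lemma~\ref{homotopy-lemma} adapts the known elementary argument showing
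that morphisms from complexes of finitely presented modules to pure
acyclic complexes are homotopic to zero; see Emmanouil~\cite{Emm} and
Gillespie~\cite[Lemma~3.1]{Gil}.
 The induction on cardinality in Lemma~\ref{limit-lemma} is traditional
in the theory of derived inverse limits~\cite{Jen}, and reduction to
a countable situation is already the strategy of~\cite{BG}.
 Our contribution is the observation in Section~\ref{introd-method},
which lets these ingredients work without purity.

 For further results related to~(3), see~\cite{Plce} and the recent
preprint of Kaperonis and Golfis~\cite{KG}.
 The cotorsion counterpart \cite[Theorem~B]{Pos} of Theorem~A is
an independent statement, which we do not discuss.

\subsection{{}}
 Sections~\ref{limits-secn} and~\ref{hill-secn} contain one lemma each.
 The acyclicity of $\Hom_\sK(A^\bu,X^\bu)$ is established in
Section~\ref{homotopy-secn}, and Theorems~A$^+$, A, and~0 are deduced
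in Section~\ref{periodicity-secn}.

\Section{Acyclicity of Inverse Limits} \label{limits-secn}

 This section is concerned with complexes of abelian groups only.
 Directed posets are assumed to be nonempty.
 Inverse systems satisfying condition~(i) below are known as
\emph{weakly flabby}~\cite[\S1]{Jen}.

\begin{lem} \label{limit-lemma}
 Let $(F_i)_{i\in I}$ be an inverse system of complexes of abelian
groups over a directed poset~$I$.
 For a directed subset $J\subset I$, put
$F(J)=\varprojlim_{j\in J}F_j$.
 Assume that \par
\textup{(i)} the map $F(I)\rarrow F(J)$ is termwise surjective for every
directed $J\subset I$; \par
\textup{(ii)} for every $i\in I$ there is $i'\ge i$ such that
$F_{i'}\rarrow F_i$ is zero on cohomology. \par\noindent
 Then the complex $F(I)$ is acyclic.
\end{lem}

\begin{proof}
 By~(i), all the transition maps $F_{i'}\rarrow F_i$ are surjective, as
are the maps $F(J')\rarrow F(J)$ for directed subsets $J\subset J'$.
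 By~(ii), we can choose for all $i$, $j\in I$ an upper bound $u(i,j)$ of
$i$ and~$j$ such that $F_{u(i,j)}\rarrow F_i$ is zero on cohomology.
 We show by induction on the cardinality of $J$ that $F(J)$ is acyclic
for every nonempty subset $J\subset I$ closed under the operation~$u$.

 Let $J=\{j_0,j_1,\dotsc\}$ be at most countable.
 The elements $i_0=j_0$, \ $i_{k+1}=u(i_k,j_{k+1})$ form a cofinal chain
in~$J$.
 As the transition maps are surjective, there is a short exact sequence
of complexes
$$
 0\rarrow F(J)\rarrow\prod\nolimits_{k\ge0}F_{i_k}
 \xrightarrow{\ \id-t\ }\prod\nolimits_{k\ge0}F_{i_k}\rarrow0,
$$
where $t$~is given by the maps $F_{i_{k+1}}\rarrow F_{i_k}$.
 Since $t$~is zero on cohomology, $\id-t$ is a quasi-isomorphism, and
$F(J)$ is acyclic.

 Let $J=\{j_\alpha\mid\alpha<\lambda\}$ have uncountable
cardinality~$\lambda$.
 For $\alpha\le\lambda$, let $J_\alpha$ be the closure of
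$\{j_0\}\cup\{j_\beta\mid\beta<\alpha\}$ under~$u$.
 This is a continuous chain with $J_\lambda=J$, and $F(J_\alpha)$ is
acyclic for $\alpha<\lambda$ by the induction hypothesis.
 Given a cocycle $z\in F(J)$, we construct compatible elements
$y_\alpha\in F(J_\alpha)$ with $dy_\alpha=z|_{J_\alpha}$.
 Start with any such~$y_0$.
 At a successor step, lift $y_\alpha$ to $y\in F(J_{\alpha+1})$.
 Then $z|_{J_{\alpha+1}}-dy$ is a cocycle in the kernel of
$F(J_{\alpha+1})\rarrow F(J_\alpha)$.
 The kernel of a surjection of acyclic complexes is acyclic, so this
cocycle equals $dw$ with $w$ in the kernel; put $y_{\alpha+1}=y+w$.
 At a limit ordinal $\alpha\le\lambda$, the preceding elements define
$y_\alpha\in\varprojlim_{\beta<\alpha}F(J_\beta)=F(J_\alpha)$.
 In the end, $z=dy_\lambda$.
\end{proof}

\Section{Small Subobjects of a Filtered Object} \label{hill-secn}

 Here we prove the part of the Hill lemma which will supply
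condition~(i) of Lemma~\ref{limit-lemma}.
 An ordinal is identified with the set of all smaller ordinals.

\begin{lem} \label{hill-lemma}
 Every object $M\in\Fil(\sS)$ has a set of subobjects $\cH$ such that
\par
\textup{(a)} the members of $\cH$ belong to\/ $\sS$, any sum of less
than~$\kappa$ members (including the empty sum) is a member, and the sum
of all the members is~$M$; \par
\textup{(b)} if $N$ is the sum of an arbitrary subset of $\cH$ and
$Y\in\sS^{\perp_1}$, then every morphism $N\rarrow Y$ extends to~$M$.
\par\noindent
 In particular, $M$ is the $\kappa$-direct limit of the members
of~$\cH$; so\/ $\Fil(\sS)\subset\sC$.
\end{lem}

\begin{proof}
 Fix an $\sS$-filtration $(M_\alpha)_{\alpha\le\sigma}$ on~$M$.
 By induction on $\alpha<\sigma$, we choose subobjects
$G_\alpha\subset M_{\alpha+1}$ and subsets $D_\alpha\subset\alpha$ with
$|D_\alpha|<\kappa$ such that
\begin{equation} \label{complements}
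 M_\alpha+G_\alpha=M_{\alpha+1}
 \quad\text{and}\quad M_\alpha\cap G_\alpha=M(D_\alpha),
\end{equation}
where $M(U)$ stands for $\sum_{\beta\in U}G_\beta$.
 Once this is done below~$\alpha$, we have
$M_\alpha=\sum_{\beta<\alpha}G_\beta$.
 So $M_{\alpha+1}/M_\alpha$ is the $\kappa$-direct limit of the objects
$M_{\alpha+1}/M(D)$ over the subsets $D\subset\alpha$ with $|D|<\kappa$.
 Since $M_{\alpha+1}/M_\alpha$ is $\kappa$-presentable, the projection
$M_{\alpha+1}/M(D)\rarrow M_{\alpha+1}/M_\alpha$ has a section for some
such~$D$.
 Put $D_\alpha=D$, and let $G_\alpha$ be the preimage in $M_{\alpha+1}$
of the image of the section.

 Call a subset $U\subset\sigma$ \emph{closed} if $D_\alpha\subset U$ for
all $\alpha\in U$.
 Unions of closed subsets are closed.
 Every $\alpha<\sigma$ lies in a closed subset $U_\alpha$ of cardinality
less than~$\kappa$, defined recursively by
$U_\alpha=\{\alpha\}\cup\bigcup_{\beta\in D_\alpha}U_\beta$.
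 Let $\cH$ consist of the subobjects $M(U)$ with $U$ closed and
$|U|<\kappa$.
 For any closed $U$ and any $\alpha\in U$, it follows
from~\eqref{complements} that
\begin{equation} \label{sandwich}
 M_\alpha\cap G_\alpha\subset M(U\cap\alpha)\subset M_\alpha.
\end{equation}

 Part~(a): only the first assertion remains to be checked.
 By~\eqref{sandwich}, for $\alpha\in U$ we have
$$
 (M(U\cap\alpha)+G_\alpha)/M(U\cap\alpha)\simeq
 G_\alpha/(M_\alpha\cap G_\alpha)\simeq M_{\alpha+1}/M_\alpha.
$$
 So adding the subobjects $G_\alpha$, \ $\alpha\in U$, in increasing order
produces an $\sS$-filtration on $M(U)$ whose length is the order type
of~$U$.
 Hence $M(U)\in\sS$ when $|U|<\kappa$.

 Part~(b): we have $N=M(U)$ for a closed subset~$U$.
 Given $f\colon N\rarrow Y$, we construct compatible morphisms
$f_\alpha\colon M_\alpha\rarrow Y$ agreeing with~$f$ on
$M(U\cap\alpha)$.
 Start with $f_0=0$, and pass to the direct limit at the limit ordinals.
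 If $\alpha\notin U$, extend $f_\alpha$ to $M_{\alpha+1}$ in any way,
using that $\Ext^1_\sK(M_{\alpha+1}/M_\alpha,Y)=0$.
 If $\alpha\in U$, then $f_\alpha$ and $f|_{G_\alpha}$ agree on
$M_\alpha\cap G_\alpha$ by~\eqref{sandwich}, so they glue to a morphism
$f_{\alpha+1}$ on $M_\alpha+G_\alpha=M_{\alpha+1}$.
 The morphism $f_\sigma$ extends~$f$.
\end{proof}

\Section{Morphisms Homotopic to Zero} \label{homotopy-secn}

 This section contains the main step.
 From now on we omit the bullets in the notation for complexes.
 For complexes $T$ and $X$ in $\sK$, the complex $\Hom_\sK(T,X)$ has
the components $\prod_n\Hom_\sK(T^n,X^{n+m})$; its cohomology in
degree~$m$ is the group of homotopy classes of morphisms
$T\rarrow X[m]$.
 We put $Q^n(T)=T^n/dT^{n-1}$.

\begin{thm} \label{orthogonality-thm}
 Let $A$ be a complex with $A^n\in\sA$ and $Q^n(A)\in\sC$ for
all~$n$.
 Let $X$ be a complex with the terms in\/ $\sS^{\perp_1}$ such that\/
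$\Hom_\sK(S,X)$ is acyclic for every $S\in\sS$.
 Then the complex\/ $\Hom_\sK(A,X)$ is acyclic.
\end{thm}

 For a subcomplex $T$ of a complex $U$, let us write $T\prec U$ if each
of the induced morphisms $Q^n(T)\rarrow Q^n(U)$ factors through
an object of~$\sS$.

\begin{lem} \label{homotopy-lemma}
 Let $T\prec U\prec V$ be complexes, with the terms of $U$ belonging
to\/~$\sS$.
 Let $X$ be a complex such that\/ $\Hom_\sK(S,X)$ is acyclic for every
$S\in\sS$.
 Then the restriction map\/ $\Hom_\sK(V,X)\rarrow\Hom_\sK(T,X)$ is zero
on cohomology.
\end{lem}

\begin{proof}
 The relation $T\prec U$ has the following consequence.
\begin{itemize}
\item[($*$)] If a graded map $e\colon U\rarrow X$ satisfies $ed=0$ and
$de=0$, then there is a graded map $k\colon T\rarrow X$, of degree one
less, with $kd=0$ and $dk=e|_T$.
\end{itemize}
 Indeed, choose factorizations $Q^n(T)\rarrow S_n\rarrow Q^n(U)$ with
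$S_n\in\sS$.
 The component $e^n$ descends to $Q^n(U)$, and its composition with
$S_n\rarrow Q^n(U)$ is a cocycle in $\Hom_\sK(S_n,X)$.
 Write this cocycle as~$dw_n$, and let $k^n$ be the composition of
$T^n\rarrow Q^n(T)\rarrow S_n$ with~$w_n$.

 As $X$ can be shifted, it suffices to show that every morphism of
complexes $f\colon V\rarrow X$ is homotopic to zero on~$T$.
 Applying~($*$) to $U\prec V$ and the map $df=fd$, we get
$g\colon U\rarrow X$ of degree~$0$ with $gd=0$ and $d(f|_U-g)=0$.
 Since the terms of $U$ belong to $\sS$, we can write $f|_U-g=dh$ with
$h\colon U\rarrow X$ of degree~$-1$.
 The morphism of complexes
$$
 e=f|_U-dh-hd=g-hd
$$
satisfies $de=ed=0$.
 Applying~($*$) to $T\prec U$, we get $e|_T=dk=dk+kd$.
 Thus $f=d(h+k)+(h+k)d$ on~$T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orthogonality-thm}]
 We may assume that $A^n\in\Fil(\sS)$, by the Eilenberg swindle.
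 Indeed, let $E^n$ be the coproduct of countably many copies of
an $\sS$-filtered object having $A^n$ as a direct summand; then
$A^n\oplus E^n\simeq E^n\in\Fil(\sS)$.
 Add to $A$ the complexes $E^n\overset{\id}\rarrow E^n$ placed in
the degrees $n$ and $n+1$, for all~$n$.
 The terms become $A^n\oplus E^n\oplus E^{n-1}\in\Fil(\sS)$, and
the cokernels become $Q^n(A)\oplus E^n$, which lie in $\sC$ by
Lemma~\ref{hill-lemma}.

 Choose a set $\cH^n$ of subobjects of each $A^n$ as in
Lemma~\ref{hill-lemma}.
 Let $I$ be the set of all bounded below subcomplexes $T\subset A$ with
$T^n\in\cH^n$ for all~$n$.
 It is closed under finite sums, hence directed by inclusion.
 The members of $\cH^n$ are $\kappa$-presentable, so the differential
takes each of them into a member of $\cH^{n+1}$.
 By ascending induction on~$n$, it follows that
\begin{itemize}
\item[($**$)] every family of subobjects $N^n\in\cH^n$ with $N^n=0$ for
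$n\ll0$ is contained in a subcomplex belonging to~$I$.
\end{itemize}
 In particular, $A$ is the union of~$I$, and
$\Hom_\sK(A,X)=\varprojlim_{T\in I}\Hom_\sK(T,X)$.
 We check the two conditions of Lemma~\ref{limit-lemma} for this inverse
system.

 The limit over a directed subset $J\subset I$ is $\Hom_\sK(W,X)$, where
$W=\sum_{T\in J}T$.
 Every morphism $W^n\rarrow X^m$ extends to $A^n$ by
Lemma~\ref{hill-lemma}(b).
 This is condition~(i).

 By Lemma~\ref{homotopy-lemma}, condition~(ii) will follow once we find,
for every $T\in I$, some $U\in I$ with $T\prec U$.
 Fix~$n$.
 The pairs $(L,N)\in\cH^{n-1}\times\cH^n$ with $T^{n-1}\subset L$ and
$T^n+dL\subset N$ are cofinal in the $\kappa$-directed poset
$\cH^{n-1}\times\cH^n$.
 So $Q^n(A)$ is the $\kappa$-direct limit of the objects $N/dL$.
 The object $Q^n(T)$ is $\kappa$-presentable, being a cokernel of
a morphism in~$\sS$.
 Since $Q^n(A)\in\sC$, the natural morphism factors as
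$$
 Q^n(T)\rarrow S\rarrow Q^n(A), \qquad S\in\sS.
$$
 As $S$ is $\kappa$-presentable, the second arrow lifts to some $N/dL$.
 The composition $Q^n(T)\rarrow S\rarrow N/dL$ and the natural morphism
$Q^n(T)\rarrow N/dL$ become equal in the direct limit, so they are equal
after $(L,N)$ is enlarged.
 Denote the resulting pair by $(L^{n-1},N^n)$; for $n\ll0$, take
the pair $(0,0)$.
 By~($**$), there is $U\in I$ with $L^n+N^n\subset U^n$ for all~$n$.
 The morphism $Q^n(T)\rarrow Q^n(U)$ passes through $N^n/dL^{n-1}$, so
$T\prec U$.
\end{proof}

\begin{rem}
 If $\Hom_\sK(P,X)$ is acyclic for \emph{every} $\kappa$-presentable
object~$P$, then the hypothesis $Q^n(A)\in\sC$ can be dropped.
 Indeed, Lemma~\ref{homotopy-lemma} uses no closure properties of~$\sS$.
 Applied to the class of all $\kappa$-presentable objects and to
$T=U=V$, it gives condition~(ii) at once.
 This covers any acyclic complex $X$ with the objects of cocycles in
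$\sC\cap\sS^{\perp_1}$: a morphism from $P$ to the object of cocycles in
$X^m$ factors through an object of~$\sS$, and therefore lifts
to~$X^{m-1}$.
 So the auxiliary result \cite[Theorem~7.1(b)]{Pos} is recovered as well,
although we do not need it.
\end{rem}

\Section{Proofs of the Periodicity Theorems} \label{periodicity-secn}

 It remains to apply Theorem~\ref{orthogonality-thm} to an augmented
injective resolution.

\begin{proof}[Proof of Theorem~A$^+$ from
Section~\ref{introd-theorem-A}]
 Let $B\in\sS^{\perp_{\ge1}}$.
 Choose an injective resolution $J$ of $B$ in $\sK$, and let $X$ be
the complex $0\rarrow B\rarrow J^0\rarrow J^1\rarrow\dotsb$ with $B$ in
degree~$-1$.
 For any object $E\in\sK$, the complex $\Hom_\sK(E,X)$ has the cohomology
$\Ext^i_\sK(E,B)$ in the degrees $i\ge1$, and no other cohomology.
 So $X$ satisfies the assumptions of Theorem~\ref{orthogonality-thm}.
 Applying that theorem to one-term complexes $E\in\Fil(\sS)\subset\sC$
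and passing to direct summands, we obtain
\begin{equation} \label{eklof}
 \Ext^1_\sK(E,B)=0 \quad\text{for all $E\in\sA$}
\end{equation}
(this is also an instance of the Eklof lemma).

 Since $Q^n(A)\simeq Z^{n+1}\in\sC$, the same theorem shows that
$\Hom_\sK(A,X)$ is acyclic.
 So is $\Hom_\sK(A,J)$, because $A$ is acyclic and $J$ is a bounded
below complex of injective objects.
 The termwise split short exact sequence
$0\rarrow J\rarrow X\rarrow B[1]\rarrow0$ now shows that $\Hom_\sK(A,B)$
is acyclic.
 In other words, the first map in the exact sequence
$$
 \Hom_\sK(A^n,B)\rarrow\Hom_\sK(Z^n,B)\rarrow
 \Ext^1_\sK(Z^{n+1},B)\rarrow\Ext^1_\sK(A^n,B)
$$
is surjective for every~$n$.
 The last group vanishes by~\eqref{eklof}, so $\Ext^1_\sK(Z^{n+1},B)=0$.
 The case $i>1$ follows by dimension shifting, as $J^0/B$ again belongs
to $\sS^{\perp_{\ge1}}$.
\end{proof}

\begin{proof}[Proof of Theorem~A from Section~\ref{introd-theorem-A}]
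 The objects of cocycles lie in $\sC$ by assumption and in
${}^{\perp_1}\sB'$ by Theorem~A$^+$.
 So they lie in~$\sA'$.

 As to the inclusion $\sA\subset\sA'$, in view of~\eqref{eklof} we only
have to see that a direct summand $M$ of an object of
$\Fil(\sS)\subset\sC$ belongs to~$\sC$.
 This is standard.
 The object $M$ is the colimit of the $\kappa$-filtered diagram of all
morphisms $P\rarrow M$ with $P$
$\kappa$-presentable~\cite[Proposition~1.22]{AR}.
 Each such morphism factors through an object of $\sS$, so the morphisms
with $P\in\sS$ form a cofinal $\kappa$-filtered full subdiagram.
 The latter can be replaced with a $\kappa$-directed
one~\cite[Theorem~1.5 and Remark~1.21]{AR}.
\end{proof}

\begin{proof}[Proof of Theorem~0 from
Section~\ref{introd-theorem-zero}]
 Every module in $\sS$ has a syzygy in $\sS$, so
$\sS^{\perp_1}=\sS^{\perp_{\ge1}}$.
 For any set of modules $\sS$ containing $R$, the Eklof--Trlifaj
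theorem~\cite[Corollary~6.14]{GT} says that
${}^{\perp_1}(\sS^{\perp_1})=\Fil(\sS)^\oplus$.
 Now apply Theorem~A$^+$ to the category of right $R$-modules and
$\kappa=\aleph_0$.
\end{proof}

\begin{rem}
 As in the statement of~\cite[Theorem~A]{Pos}, we have defined $\sB'$ by
means of the groups $\Ext^i_\sK$.
 When $\sC$ is deconstructible, one could use the groups $\Ext^i_\sC$ of
the exact category $\sC$ instead, as the argument
in~\cite[Section~7]{Pos} does.
 The two agree for $i=1$, but may differ for larger~$i$.
 Theorem~\ref{orthogonality-thm} yields this variant too.
 The exact category $\sC$ then has enough injective
objects~\cite[Theorem~3.16 and Corollary~5.9]{Sto-ICRA}, and the above
proof that $\Ext^1_\sK(Z^{n+1},B)=0$ goes through with $J$ an injective
resolution of $B$ in~$\sC$.
\end{rem}

\bigskip
\end{document}
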